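\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=22 true cm, totalwidth=16 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{thm}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\Z{{\mathbb Z}}
\def\BB{{\mathbb B}}
\def\bAlg{\mathbf{Alg}}
\def\bMod{\mathbf{Mod}}
\def\bCat{\mathbf{Cat}}
\def\pp{\mathbin{\square}}
\DeclareMathOperator{\Map}{Map}

\title{Homotopical epimorphisms in monoidal $\infty$-categories without additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

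\begin{document}

\begin{abstract}
We describe homotopical epimorphisms of associative algebras in monoidal $\infty$-categories that need not be additive. Under mild hypotheses on colimits, $B\ast_AB$ is the colimit of a sequence $W_1\to W_2\to\cdots$ with $W_1=B\otimes_AB$, and we define the height of a homotopical epimorphism $A\to B$ as the least $n$ with $W_n\simeq B$. The height is $1$ whenever group objects detect equivalences; this condition replaces additivity in a theorem of Bambozzi. In a hypercomplete $\infty$-topos the height is at most $3$, and this bound is attained by an inclusion of discrete monoids. In general every height occurs. As an application we characterize the epimorphisms of $E_1$-spaces and of $\infty$-categories. Acyclicity of $B\otimes_AB\to B$ turns out to be necessary but not sufficient.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

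\section{Introduction}

To a morphism $f:A\to B$ of associative algebras in a monoidal $\infty$-category $\cC$ one attaches the codiagonal and the relative multiplication,
\[
B\ast_AB\longrightarrow B,\qquad \mu:B\otimes_AB\longrightarrow B .
\]
One says that $f$ is a \emph{homotopical}, respectively \emph{homological}, epimorphism when the corresponding map is invertible. The two conditions coincide for rings \cite{Sil}, for ordinary monoids \cite{Isb} and for dg-algebras \cite[Theorem~4.4]{CL}, and Chuang and Lazarev asked how general this is \cite[Remark~4.2]{CL}. Bambozzi \cite{Bam} proved that homological epimorphisms are always homotopical and that the converse holds when $\cC$ and its tensor product are additive. He also observed that the converse fails in spaces. This leaves the problem of saying what a homotopical epimorphism is, in terms of tensor products, when $\cC$ is not additive.

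Theorem~\ref{thm:main} addresses this problem. We write $B\ast_AB$ as the colimit of a sequence
\[
B\otimes_AB=W_1\longrightarrow W_2\longrightarrow W_3\longrightarrow\cdots,
\]
where $W_n$ is a finite colimit of relative tensor powers of $B$ with at most $n+1$ factors. If $W_n\to B$ is an equivalence for a single $n$, then $f$ is homotopical. The converse holds with $n=1$ as soon as the group objects of $\cC$ detect equivalences, as they do in additive $\infty$-categories, in Grothendieck topoi and in every homology localization of spaces. It holds with $n=3$ in every hypercomplete $\infty$-topos, for any tensor product compatible with colimits. The number $3$ is optimal already for spaces, and no finite $n$ works for all $\cC$.

For spaces the condition $W_3\simeq B$ can be made explicit. By Theorem~\ref{thm:spaces}, a map of $E_1$-spaces is a homotopical epimorphism if and only if every fiber of $\mu$ is acyclic and has its fundamental group normally generated by certain commutators. Corollary~\ref{cor:categories} gives the analogous description of all epimorphisms of $\infty$-categories. For grouplike $E_1$-spaces the commutator condition follows from acyclicity, in agreement with the known description of epimorphisms of spaces as acyclic maps \cite{Rap,Hoy,BJR}; see also \cite[Theorem~5.5]{CL}. It is natural to expect the same for all $E_1$-spaces, and Theorem~\ref{thm:examples} shows that this is false.

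The sequence $W_n$ has several antecedents. For rings it is Cohn's filtration of a free product \cite{Cohn}, which is used for dg-algebras in \cite[Lemma~2.1]{CL}. For loop spaces it is closely related to W\"arn's zigzag construction \cite{Warn}, which comes with similar connectivity estimates. Functors whose factorization categories are contractible, the homological epimorphisms of our terminology, are studied in \cite[Theorem~6.10]{GS}. A further source of nonadditive homotopical epimorphisms, the lax-idempotent algebras, is announced in \cite{AB}.

We assume throughout that
\begin{itemize}
\item[(H)] $\cC$ has pushouts, sequential colimits and geometric realizations, and the tensor product preserves them in each variable.
\end{itemize}
Unlike \cite{Bam}, we do not assume that $B\ast_AB$ exists. On the other hand, the additive theorem of \cite{Bam} does not require sequential colimits. They are the only part of (H) not implied by its hypotheses, and they are available whenever $\cC$ is presentable and tensoring preserves colimits.

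Section~2 constructs the objects $W_n$ and collects three lemmas from homotopy theory. Section~3 contains the main theorem and the criteria for $E_1$-spaces and $\infty$-categories. Section~4 gives examples and proves that the bounds are sharp. Two of these examples rest on a group-theoretic construction, which is carried out in Appendix~\ref{app}.

\subsection*{Notation}
Our conventions are those of \cite{HTT,HA}. We write $\cS$ for spaces, $\bCat$ for small $\infty$-categories, $\cP(-)$ for presheaves of spaces and $\BB G$ for the classifying space of a group $G$. Posets are regarded as spaces through their nerves.

A morphism $X\to Y$ is an \emph{epimorphism} if $\Map(Y,Z)\to\Map(X,Z)$ is an inclusion of components for all $Z$, or equivalently if $Y\sqcup_XY\simeq Y$. Thus a map of spaces is an epimorphism exactly when its fibers have contractible suspension, that is, when they are \emph{acyclic}. This notion differs from that of an effective epimorphism, or $0$-connective map, in an $\infty$-topos. In $\cS$, a map is $1$-connective if its fibers are connected and $2$-connective if they are simply connected.

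A \emph{group object} is an object $G$ with a lift of $\Map(-,G)$ to grouplike $E_1$-spaces. We say that \emph{group objects detect equivalences} if a morphism $g$ is invertible whenever $\Map(g,G)$ is invertible for all group objects $G$.

\section{Iterated relative tensor products}

Fix $f:A\to B$ in $\bAlg(\cC)$. We first assume that $\cC$ is presentable and that tensoring preserves small colimits; Remark~\ref{rmk:reduction} removes this assumption. Then $({}_A\bMod_A,\otimes_A)$ has the same properties, its colimits are computed in $\cC$, and
\[
\bAlg({}_A\bMod_A)\simeq\bAlg(\cC)_{A/};
\]
see \cite[Corollary~3.4.1.7]{HA} and \cite[\S2]{Bam}.

Let $\Delta_+$ be the category of finite, possibly empty, linear orders. With ordinal sum it is the free monoidal $\infty$-category containing an algebra, the one-point order \cite[\S2.2.4]{HA}. The Day convolution on $\cP(\Delta_+)$ is the join
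\[
(K\star L)(I)=\coprod_{I=I'\sqcup I'',\ I'<I''}K(I')\times L(I'').
\]
The algebra $B$ therefore determines a colimit-preserving monoidal functor
\[
\cP(\Delta_+)\longrightarrow{}_A\bMod_A,\qquad K\longmapsto B[K].
\]
We regard a simplicial set as an object of $\cP(\Delta_+)$ whose value on the empty order is a point. Pushouts along monomorphisms and increasing unions of simplicial sets remain colimits in $\cP(\Delta_+)$. We have
\[
B[\emptyset]=A,\qquad B[\Delta^n]=B^{\otimes_A(n+1)},\qquad B[K\star L]\simeq B[K]\otimes_AB[L].
\]
The map $K\to\Delta^0$ makes $B[K]$ an object over $B$, and for $K=\Delta^1$ the structure map is $\mu$. The vertices of $\Delta^1$ give the sections $\sigma_1(b)=b\otimes1$ and $\sigma_2(b)=1\otimes b$ of $\mu$.

Let $J$ be the simplicial set whose $n$-simplices are the words of length $n+1$ in the letters $0,1$, that is, the nerve of the contractible groupoid on two objects. Concatenation makes $J$ an algebra in $\cP(\Delta_+)$, and its two vertices are algebra maps $\Delta^0\to J$.

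\begin{prop}\label{prop:formula}
There is an equivalence $B[J]\simeq B\ast_AB$ over $B$.
\end{prop}

\begin{proof}
A monoidal left adjoint induces a left adjoint on algebras. It is therefore enough to show that $J$ is the coproduct of two copies of $\Delta^0$ in $\bAlg(\cP(\Delta_+))$. Consider the functor from $\cP(\Delta_+)$ to $\mathbb N$-graded spaces whose component in degree $m$ is evaluation at the order with $m$ elements. It is conservative, it preserves colimits, and it is monoidal by the formula for the join. It takes $\Delta^0$ to the free algebra on one point of degree $1$ and $J$ to the free algebra on two such points. The claim follows.
\end{proof}

A simplex of $J$ is nondegenerate exactly when it is an alternating word. Let $w_n=0101\cdots$ and $w_n'=1010\cdots$ be the two alternating words of length $n+1$, and let $E_n$ and $E_n'$ be the simplicial subsets of $J$ that they generate. Exchanging the letters gives $E_n\cong E_n'$.

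\begin{defn}
We put $W_n=B[E_n]$ for $0\le n<\infty$, and $W_\infty=B[J]=\operatorname{colim}_nW_n$.
\end{defn}

Thus $W_0=B$ and $W_1=B\otimes_AB$. Since $E_2=\Delta^2/\Delta^{\{0,2\}}$, the object $W_2$ is the pushout of
\begin{equation}\label{eq:W2}
B\longleftarrow B\otimes_AA\otimes_AB\longrightarrow B\otimes_AB\otimes_AB .
\end{equation}
Write $\pp$ and $\pp_A$ for the pushout products formed with $\otimes$ and $\otimes_A$. Let $\tau:B\sqcup_AB\to B\otimes_AB$ be the bimodule map with components $\sigma_1,\sigma_2$; it is the image of $\partial\Delta^1\subset\Delta^1$.

\begin{lemma}\label{lemma:cells}
Let $n\ge1$.
\begin{enumerate}
\item $W_{n-1}\to W_n$ is a cobase change of $B[\Lambda^n_0]\to B[\Delta^n]$, which is $\sigma_1\pp_Af^{\pp_A(n-1)}$.
\item $W_{2n-1}\to W_{2n+1}$ is a cobase change of $\sigma_1\pp_A\tau^{\pp_A(n-1)}\pp_A\sigma_2$.
\item $W_{n-1}$ is a left $B$-module, the maps $B=W_0\to W_{n-1}\to B$ are $B$-linear, and $W_{n+1}$ is the pushout of
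\[
B\otimes_AB[E_n']\longleftarrow B\otimes_AW_{n-1}\xrightarrow{\ \mathrm{action}\ }W_{n-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $w_n:\Delta^n\to E_n$ sends $\Lambda^n_0$ into $E_{n-1}$. It sends the two nondegenerate simplices outside the horn to $w_n$ and $w'_{n-1}$, which are the nondegenerate simplices outside $E_{n-1}$. This proves (1).

The nondegenerate simplices of $E_{n+1}$ outside $E_{n-1}$ are $w_{n+1},w_n,w_n',w_{n-1}'$. They are the images under $w_{n+1}$ of the four faces of $\Delta^{n+1}$ that contain all inner vertices. Hence $E_{n-1}\subset E_{n+1}$ is a cobase change of $\Delta^0\star\partial\Delta^{n-1}\star\Delta^0\subset\Delta^{n+1}$. Replacing $n$ by $2n$ and grouping the vertices in consecutive pairs gives (2).

Prefixing zeros makes $E_{n-1}$ a left $\Delta^0$-module and defines a map $\Delta^0\star E_n'\to E_{n+1}$. The nondegenerate simplices of $\Delta^0\star E'_n$ outside $\Delta^0\star E_{n-1}$ are sent to $0w_n',0w_{n-1}',w_n',w_{n-1}'$. These are the same four words, which proves (3).
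\end{proof}

\begin{rmk}\label{rmk:reduction}
Write $\partial_i\subset\Delta^n$ for the $i$-th face and $L^n_r=\partial_r\cup\dots\cup\partial_n$ for $1\le r\le n$. Then $L^n_1=\Lambda^n_0$, and for $r<n$ we have $L_r^n=L^n_{r+1}\cup\partial_r$ with $L^n_{r+1}\cap\partial_r\cong L^{n-1}_r$. By Lemma~\ref{lemma:cells}(1), each $W_n$ with $n<\infty$ is thus obtained from the objects $B[\Delta^m]$, $0\le m\le n$, by finitely many pushouts over $B$.

Now let $\cC$ satisfy only (H). After enlarging the universe, \cite[Proposition~4.8.1.10]{HA} gives a fully faithful monoidal functor from $\cC$ to a localization $\widehat\cC$ of $\cP(\cC)$ whose tensor product preserves small colimits. This functor preserves group objects and the colimits in (H). The objects $W_n$, $n\le\infty$, formed in $\widehat\cC$ therefore lie in $\cC$. In particular $B\ast_AB$ exists in $\bAlg(\cC)$ and equals $W_\infty$. We may thus continue to assume in all proofs that $\cC$ is presentable and that tensoring preserves small colimits.
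\end{rmk}

The next lemma adapts Moore's proof that simplicial groups are Kan complexes.

\begin{lemma}\label{lemma:moore}
Let $X$ be a contravariant functor from simplicial sets to grouplike $E_1$-spaces that takes pushouts along monomorphisms to pullbacks. For $n\ge1$, the map of spaces $X(\Delta^n)\to X(\Lambda^n_0)$ has a section.
\end{lemma}

\begin{proof}
It suffices to prove surjectivity on $\pi_0$ for all such $X$, because this can then be applied to $\Map(X(\Lambda^n_0),X(-))$. Put $L_r=L^n_r$ and let $X(K,L)$ be the fiber of $X(K)\to X(L)$ over the unit. We show by descending induction on $r$ that $\pi_0X(\Delta^n)\to\pi_0X(L_r)$ is onto. For $r=n$ this holds because $\partial_n$ is a retract of $\Delta^n$.

Let $r<n$ and $x\in X(L_r)$. By induction, after multiplying $x$ by an element coming from $X(\Delta^n)$, we may assume that it lifts to
\[
X(L_r,L_{r+1})\simeq X(\partial_r,\partial_r\cap L_{r+1}).
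\]
Sending the vertex $r$ to $r-1$ retracts the pair $(\Delta^n,L_{r+1})$ onto $(\partial_r,\partial_r\cap L_{r+1})$. Hence $x$ lifts to $X(\Delta^n,L_{r+1})$.
\end{proof}

We also need two standard facts about $\infty$-topoi. For the second, compare \cite{Hoy}.

\begin{lemma}\label{lemma:connectivity}
Suppose that $\cC$ is an $\infty$-topos and that tensoring preserves small colimits. Let $g$ and $h$ be maps of $A$-bimodules that are $m$-connective and $n$-connective in $\cC$, with $m,n\ge0$. Then $g\pp_Ah$ is $(m+n+1)$-connective.
\end{lemma}

\begin{proof}
Write $S\cdot X$ for the colimit of the constant diagram with value $X$ indexed by a space $S$. A map is $(n-1)$-truncated exactly when it is right orthogonal to all the maps $S^n\cdot X\to X$. These maps therefore generate the $n$-connective maps under colimits, cobase change and composition \cite[Example~5.2.8.16 and \S5.5.5]{HTT}. Tensoring with an object preserves the generators, and the pushout product of $S^m\cdot X\to X$ with $S^n\cdot Y\to Y$ is $S^{m+n+1}\cdot(X\otimes Y)\to X\otimes Y$. Hence each map $g\pp(A^{\otimes k}\otimes h)$ is $(m+n+1)$-connective, and so is their geometric realization $g\pp_Ah$.
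\end{proof}

\begin{lemma}\label{lemma:acyclic}
In an $\infty$-topos $\cX$, an epimorphism that has a section is $1$-connective. If it is $2$-connective and $\cX$ is hypercomplete, it is an equivalence.
\end{lemma}

\begin{proof}
Passing to a slice, we consider a pointed object $Y$ such that $Y\to1$ is an epimorphism. For a pointed object $Z$, the inclusion of components $\Map(1,Z)\to\Map(Y,Z)$ is an equivalence on loop spaces. Every group object of $\cX$ is a loop object, so every map from $Y$ to a group object is constant. Applying this to $Y\to\pi_0Y\subset\Z[\pi_0Y]$ shows that $Y$ is connected. If $Y$ is $k$-connective with $k\ge2$, then $\tau_{\le k}Y\simeq K(\pi_kY,k)$ is a group object \cite[\S7.2.2]{HTT}, and hence $\pi_kY=0$. So a $2$-connective $Y$ is $\infty$-connective.
\end{proof}

\section{Homotopical epimorphisms and their height}

In this section $\cC$ satisfies (H) and $f:A\to B$ is a morphism in $\bAlg(\cC)$. By Proposition~\ref{prop:formula}, $f$ is homotopical exactly when $W_\infty\to B$ is an equivalence.

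\begin{defn}
The \emph{height} of a homotopical epimorphism is the least $n\in\{1,2,\dots,\infty\}$ for which $W_n\to B$ is an equivalence.
\end{defn}

Height $1$ means that $f$ is homological.

\begin{lemma}\label{lemma:groups}
Suppose that $W_n\to B$ is an equivalence for some $1\le n\le\infty$. Then $\Map(\mu,G)$ is an equivalence for every group object $G$ of $\cC$, and $\mu$ is an epimorphism in $\cC$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a contravariant functor from $\cC_{/B}$ to grouplike $E_1$-spaces that takes colimits to limits, and put $X(K)=\Gamma(B[K])$. By Lemmas~\ref{lemma:cells}(1) and~\ref{lemma:moore}, each map $\Gamma(W_m)\to\Gamma(W_{m-1})$ has a section. Therefore $\Gamma(W_n)\to\Gamma(W_1)$ has a section; for $n=\infty$ we use $\Gamma(W_\infty)\simeq\lim_m\Gamma(W_m)$. Since $\Gamma(B)\simeq\Gamma(W_n)$, the map $\Gamma(\mu)$ has a section. It also has the retraction $\Gamma(\sigma_1)$, so it is an equivalence.

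The choice $\Gamma=\Map_\cC(-,G)$ gives the first assertion. For the second, fix $z:B\to Z$ and let $\Gamma(T)$ be the loop space of $\Map(T,Z)$ at the composite $T\to B\to Z$. We find that $\Map(\mu,Z)$ is an equivalence on all loop spaces. It is injective on $\pi_0$ because $\mu$ has a section. Hence it is an inclusion of components.
\end{proof}

\begin{lemma}\label{lemma:epis}
Suppose that $\mu$ is an epimorphism in $\cC$. Then so are the action map $B\otimes_AM\to M$ of every left $B$-module $M$ and the maps $W_n\to B$ for $n<\infty$.
\end{lemma}

\begin{proof}
Pushouts of modules are computed in $\cC$ and are preserved by $-\otimes_BM$. Hence the action map $\mu\otimes_BM$ is an epimorphism. Each $B[\Delta^m]\to B$ is a composite of action maps. The objects $T\in\cC_{/B}$ with $B\sqcup_TB\simeq B$ are closed under pushouts, so Remark~\ref{rmk:reduction} gives the last assertion.
\end{proof}

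\begin{lemma}\label{lemma:stable}
If $W_n\to B$ is an equivalence for some $1\le n<\infty$, then so is $W_{n+1}\to B$.
\end{lemma}

\begin{proof}
Put $M=W_{n-1}$, with action $a$ and $B$-linear maps $s:B\to M$ and $r:M\to B$ satisfying $rs\simeq\mathrm{id}$. Since $E_n'\cong E_n$, the hypothesis and Lemma~\ref{lemma:cells}(3) identify $W_{n+1}$ with the pushout of
\[
B\otimes_AB\xleftarrow{\ B\otimes r\ }B\otimes_AM\xrightarrow{\ a\ }M .
\]
By Lemmas~\ref{lemma:groups} and~\ref{lemma:epis}, both $\mu$ and $a$ are epimorphisms. For every $Z$ we thus have inclusions of components
\[
\Map(B,Z)\subset\Map(W_{n+1},Z)\subset\Map(B\otimes_AB,Z).
\]
A map $g$ lies in the middle term when $g\circ(B\otimes r)\simeq g'a$ for some $g'$. Precomposing with $B\otimes s$ then gives $g\simeq g's\mu$. So the first inclusion is an equivalence.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
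Let $\cC$ be a monoidal $\infty$-category satisfying \textup{(H)} and let $f:A\to B$ be a morphism in $\bAlg(\cC)$.
\begin{enumerate}
\item The pushout $B\ast_AB$ exists and is the colimit of the $W_n$. If $W_n\to B$ is an equivalence for some $n\ge1$, then the same holds for all larger $n$, and $f$ is homotopical.
\item If $f$ is homotopical, then $\mu$ is an epimorphism in $\cC$ and $\Map(\mu,G)$ is an equivalence for every group object $G$. In particular, if group objects detect equivalences, then $f$ is homotopical if and only if it is homological.
\item Suppose that $\cC$ is a hypercomplete $\infty$-topos and that tensoring preserves small colimits. Then $f$ is homotopical if and only if $W_3\to B$ is an equivalence. If $f$ is an effective epimorphism in $\cC$, one may replace $W_3$ by $W_2$.
\item Both bounds in \textup{(3)} are attained in $(\cS,\times)$. Every element of $\{1,2,\dots,\infty\}$ is the height of a homotopical epimorphism in some $\cC$ satisfying \textup{(H)}.
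\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:formula}, Remark~\ref{rmk:reduction} and Lemma~\ref{lemma:stable}. Part (2) follows from (1) and the case $n=\infty$ of Lemma~\ref{lemma:groups}.

In (3), sufficiency follows from (1). Suppose that $f$ is homotopical. Then $\mu$ is an epimorphism, hence $1$-connective by Lemma~\ref{lemma:acyclic}. Its sections $\sigma_1$ and $\sigma_2$ are therefore $0$-connective \cite[Proposition~6.5.1.20]{HTT}, and so is $\tau$, through which $\sigma_1$ factors. By Lemmas~\ref{lemma:cells}(2) and~\ref{lemma:connectivity}, the map $W_{2n-1}\to W_{2n+1}$ is $n$-connective. Consequently
\[
W_3\longrightarrow W_\infty\simeq B
\]
is $2$-connective. It has a section and is an epimorphism by Lemma~\ref{lemma:epis}, so it is an equivalence by Lemma~\ref{lemma:acyclic}. If $f$ is $0$-connective, Lemmas~\ref{lemma:cells}(1) and~\ref{lemma:connectivity} show that $W_{n-1}\to W_n$ is $(n-1)$-connective. The same argument then applies to $W_2$.

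Part (4) is proved in Example~\ref{exa:acyclic}, Proposition~\ref{prop:heights} and Theorem~\ref{thm:examples}(1).
\end{proof}

Hypercompleteness is used only through Lemma~\ref{lemma:acyclic}. We do not know whether (3) holds without it.

We now take $\cC=(\cS,\times)$ and express the condition on $W_3$ in terms of the bimodule $B\otimes_AB$. For $b\in B$ let $F_b$ be the fiber of $\mu$ over $b$. A factorization $b\simeq b'b''$ gives a map
\[
F_{b'}\vee F_{b''}\longrightarrow F_b,
\]
which is right multiplication by $b''$ on the first summand and left multiplication by $b'$ on the second. The summands are pointed at $b'\otimes1$ and $1\otimes b''$.

\begin{defn}
If $F_b$ is connected, we let $R_b\subset\pi_1F_b$ be the normal subgroup generated by the images of the commutators $[g',g'']$, where $b\simeq b'b''$ is any factorization, $g'\in\pi_1F_{b'}$ and $g''\in\pi_1F_{b''}$.
\end{defn}

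\begin{thm}\label{thm:spaces}
A map $f:A\to B$ of $E_1$-spaces is a homotopical epimorphism if and only if, for every $b\in B$, the space $F_b$ is acyclic and $R_b=\pi_1F_b$.
\end{thm}

\begin{proof}
Acyclicity of all the $F_b$ says that $\mu$ is an epimorphism. This is necessary by Theorem~\ref{thm:main}(2), so we assume it. By Lemma~\ref{lemma:epis}, the fiber $F'_b$ of $W_3\to B$ over $b$ is then acyclic, and it is contractible exactly when it is simply connected. In view of Theorem~\ref{thm:main}(3), it remains to show that $\pi_1F'_b=\pi_1F_b/R_b$.

Taking fibers over $b$ preserves colimits. By Lemma~\ref{lemma:cells}(2), the map $F_b\to F'_b$ is a cobase change of the realization of a simplicial diagram of maps $j_k$, where $j_k$ is the fiber over $b$ of $\sigma_1\pp(A^k\times\sigma_2)$. In turn $j_k$ is a colimit of wedge inclusions
\[
F_{b'}\vee F_{b''}\longrightarrow F_{b'}\times F_{b''},
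\]
indexed by the fiber of $B\times A^k\times B\to B$ over $b$. These inclusions are $1$-connective. Hence $F_b\to F'_b$ is $1$-connective, and in particular surjective on $\pi_1$.

For a discrete group $G$, the space of extensions of a map to $\BB G$ along a $1$-connective map is empty or contractible. So a map $F_b\to\BB G$ extends to $F'_b$ if and only if it extends along every $j_k$. Every $j_k$ maps to $j_0$, so it suffices that it extend along $j_0$, that is, along the wedge inclusion of each factorization $b\simeq b'b''$. This happens exactly when $\pi_1F_b\to G$ kills $R_b$.
\end{proof}

The same definitions apply to a functor $\varphi:\cA\to\cB$ and a morphism $b:\varphi x\to\varphi y$. Here $F_b$ is the classifying space of the $\infty$-category of objects $z\in\cA$ equipped with a factorization $\varphi x\to\varphi z\to\varphi y$ of $b$, and $R_b$ is defined using all these factorizations.

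\begin{cor}\label{cor:categories}
A functor $\varphi:\cA\to\cB$ is an epimorphism in $\bCat$ if and only if
\begin{itemize}
\item[-] every object of $\cB$ is a retract of an object in the image of $\varphi$, and
\item[-] for every morphism $b:\varphi x\to\varphi y$, the space $F_b$ is acyclic and $R_b=\pi_1F_b$.
\end{itemize}
\end{cor}

\begin{proof}
Let $\cB_0$ be the full subcategory spanned by the image. Suppose that $\varphi$ is an epimorphism and let $y\in\cB$. Let $S\subset T=\pi_0\Map(y,-)$ be the subfunctor of maps that factor through $\cB_0$. The automorphism of $T\sqcup_ST$ exchanging the two copies restricts to the identity on $\cA$, so it is the identity. Hence $\mathrm{id}_y\in S(y)$, and the first condition is necessary.

Assume that it holds. Then $\cB_0$ and $\cB$ have the same idempotent completion. Epimorphisms can be tested on idempotent complete targets, since every $\infty$-category is a full subcategory of one. So we may assume that $\cB=\cB_0$.

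Let $P$ be the set of objects of $\cA$, and give $\cS^{P\times P}$ the matrix product. Its algebras are the Segal spaces with space of objects $P$ \cite{GH}. These form the full subcategory of $\bCat_{P/}$ spanned by the essentially surjective functors \cite{AF}, which is closed under pushouts. Thus $\varphi$ is an epimorphism exactly when the corresponding map of algebras is homotopical. The bar construction identifies the fibers of $\mu$ with the spaces $F_b$. Since $\cS^{P\times P}$ is a hypercomplete $\infty$-topos, the proof of Theorem~\ref{thm:spaces} applies to each matrix entry.
\end{proof}

\section{Examples and applications}

\subsection{Heights one and two}
Theorem~\ref{thm:main}(2) gives a common reason for the known comparisons of the two notions and extends them to other nonadditive settings.

\begin{exa}
In an additive $\infty$-category every object is a group object, so under (H) we recover the theorems of \cite{Sil,CL,Bam}. In a Grothendieck topos the functor $X\mapsto\Z[X]$ is faithful, hence conservative, so abelian group objects detect isomorphisms. For sets with the cartesian product we recover Isbell's description of epimorphisms of monoids.

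Finally, let $E$ be a spectrum and let $\cC$ be the $\infty$-category of $E$-local spaces, with the product. The spaces $\Omega^\infty Z$, for $E$-local spectra $Z$, are group objects of $\cC$ and detect $E$-homology equivalences. So homotopical and homological epimorphisms agree in $\cC$ for every $E$.
\end{exa}

\begin{exa}\label{exa:acyclic}
If $B$ is a grouplike $E_1$-space, the maps from $F_{b'}$ and $F_{b''}$ to $F_b$ are equivalences, and $R_b$ is the commutator subgroup. So $f$ is homotopical exactly when the $F_b$ are acyclic. For an acyclic space $X$, the map $\Omega X\to\ast$ has $F_\ast=X$. It is an effective epimorphism, and it has height $2$ unless $X$ is contractible. The case $X=\BB G$ is the counterexample in \cite{Bam}.
\end{exa}

\subsection{Arbitrary heights}
Examples of every height are obtained by imposing the condition $W_n\simeq B$ universally.

\begin{prop}\label{prop:heights}
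For each $n\in\{1,2,\dots,\infty\}$ there is a homotopical epimorphism of height $n$ in a presentable monoidal $1$-category whose tensor product preserves colimits.
\end{prop}

\begin{proof}
Put $E_\infty=J$. Let $\cL$ be the localization of the category of augmented simplicial sets at the surjections
\[
\Delta^a\star E_n\star\Delta^c\longrightarrow\Delta^a\star\Delta^0\star\Delta^c,\qquad a,c\ge-1 .
\]
This set of maps is stable under joins with representables, so the join descends to $\cL$. Let $A$ be the unit of $\cL$ and let $B=\Delta^0$. Then $W_m$ is the localization of $E_m$. In particular $W_n\simeq B$, so $A\to B$ is homotopical.

We claim that $E_m$ is local for $1\le m<n$, so that $W_m=E_m\not\simeq B$. A map $\Delta^a\star E_n\star\Delta^c\to E_m\subset J$ is determined by its values on vertices. It must identify the two vertices of $E_n$, since otherwise its image would contain a nondegenerate simplex of dimension $m+1$. It therefore factors uniquely through the surjection above.
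\end{proof}

\subsection{Two inclusions of discrete monoids}
We show that the bound $3$ is optimal and that the commutator condition in Theorem~\ref{thm:spaces} cannot be dropped.

\begin{thm}\label{thm:examples}
Regard discrete monoids as algebras in $(\cS,\times)$.
\begin{enumerate}
\item There is an inclusion of countable monoids that is a homotopical epimorphism of height exactly $3$.
\item There is an inclusion of countable monoids $A\subset B$ that is not a homotopical epimorphism, although all fibers of $\mu$ are acyclic.
\end{enumerate}
\end{thm}

In (2) the ring map $\Z[A]\to\Z[B]$ is a homological epimorphism of dg-algebras. Together with Example~\ref{exa:acyclic}, part (2) also shows that no condition on the homotopy types of the individual fibers of $\mu$ characterizes homotopical epimorphisms.

Both examples come from pairs of partial orders. A \emph{cocycle} on a poset with values in a group $H$ is a family $c_{xy}\in H$, indexed by the relations of the poset, with $c_{xz}=c_{yz}c_{xy}$. It defines a map from the poset to $\BB H$.

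\begin{defn}\label{defn:labelling}
A \emph{double order} is a countable set $P$ with partial orders $\preceq$ and $\le$ such that $x\preceq y$ implies $x\le y$. For $p\le q$ we write $[p,q]$ for the set $\{x:p\le x\le q\}$, \emph{ordered by $\preceq$}.

A \emph{labelling} of $P$ consists of a countable group $H$, subgroups $U_x,V_x\subset H$ with
\[
U_x\subset U_y\ \text{ and }\ V_x\supset V_y\ \text{ for }x\le y,\qquad[U_x,V_x]=1,\qquad U_x\cap V_x=1,
\]
a cocycle $c$ on $(P,\preceq)$ with $c_{xy}\in U_y$, and further data of one of two types.
\begin{itemize}
\item[(I)] Elements $h_x\in H$ such that $v_{xy}:=h_x^{-1}h_yc_{xy}$ lies in $V_x$ for all $x\preceq y$.
\item[(II)] An extension of $c$ to elements $c_{xy}\in U_y$, for all $x\le y$, such that $v_{xyz}:=c_{xz}^{-1}c_{yz}c_{xy}$ lies in $V_x$ for all $x\le y\le z$.
\end{itemize}
\end{defn}

For any cocycle $c$ and any elements $h_x$, the elements $v_{xy}=h_x^{-1}h_yc_{xy}$ satisfy $v_{xz}=h_x^{-1}h_yv_{yz}c_{xy}$. Hence
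\begin{equation}\label{eq:commute}
v_{xy}v_{yz}=v_{xz}\quad\Longleftrightarrow\quad c_{xy}\text{ commutes with }v_{yz}.
\end{equation}
In particular $v^{-1}$ is a cocycle for every labelling of type I. The following proposition is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:orders}
\leavevmode
\begin{enumerate}
\item There is a double order with a labelling of type \textup I, containing a pair $p<q$, such that for every pair $p<q$ the following hold: there is $m$ with $p<m<q$; the groups $U_q$ and $V_p$ are nontrivial, simple and acyclic; and $(c,v^{-1}):[p,q]\to\BB(U_q\times V_p)$ is an equivalence.
\item There is a double order with a labelling of type \textup{II} such that every $[p,q]$ is acyclic and $c:\pi_1[p,q]\to H$ is nontrivial for some $p<q$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Given a double order, let $B$ be the interval monoid of $(P,\le)$, as in \cite{DW}. It has generators $\langle x,y\rangle$ for $x\le y$ and relations $\langle x,x\rangle=1$ and $\langle x,y\rangle\langle y,z\rangle=\langle x,z\rangle$. Let $A\subset B$ be generated by the $\langle x,y\rangle$ with $x\preceq y$. Each $b\in B$ has a unique reduced expression
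\[
b=\langle p_1,q_1\rangle\cdots\langle p_r,q_r\rangle,\qquad p_i<q_i,\quad q_i\ne p_{i+1},
\]
and $b\in A$ exactly when $p_i\preceq q_i$ for all $i$. In a product of two reduced expressions at most the two adjacent symbols merge. So the factorizations of $\langle p,q\rangle$ are the products $\langle p,m\rangle\langle m,q\rangle$, and the bar construction identifies $F_{\langle p,q\rangle}$ with the nerve of $[p,q]$.

For general $b$, the space $F_b$ is likewise the nerve of the poset obtained by gluing the $[p_i,q_i]$ end to end. This is equivalent to the wedge of the $[p_i,q_i]$. Indeed, the chains that cross a junction lie in the subposet of elements comparable with the junction point, and this contractible subposet meets the union of the two sides in a wedge of two cones. The inclusion of the $i$-th summand carries $R_{\langle p_i,q_i\rangle}$ into $R_b$. Hence each of the two conditions of Theorem~\ref{thm:spaces} need only be checked for $b=\langle p,q\rangle$ with $p<q$.

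(1) Take $P$ from Proposition~\ref{prop:orders}(1) and let $b=\langle p,q\rangle$. Then $F_b\simeq\BB(U_q\times V_p)$ is acyclic. Choose $p<m<q$. The loops at $m$ in $[p,m]$ and in $[m,q]$ give the subgroups $U_m\times V_p$ and $U_q\times V_m$. The groups $U_m$ and $V_m$ are perfect, so $R_b\supset U_m\times V_m$. They are also nontrivial, and $U_q$ and $V_p$ are simple, so $R_b=U_q\times V_p$. Thus $A\to B$ is homotopical, of height at most $3$.

It remains to show that $W_2\to B$ is not an equivalence. By \eqref{eq:W2} and the bar construction, its fiber over $b$ is the mapping cone of an inclusion $T'\subset T$. Here $T$ is the diagonal of the bisimplicial set of sequences
\[
s_0\preceq\dots\preceq s_i\le t_0\preceq\dots\preceq t_j\quad\text{in }[p,q],
\]
and $T'$ is defined by the condition $s_i\preceq t_0$. Let $Q\subset[p,q]\times[p,q]$ be the subposet of pairs with $s\le t$, and $Q'$ that of pairs with $s\preceq t$. The pairs $(s_k,t_k)$ define a map $(T,T')\to(Q,Q')$. Assign to a relation $(s,t)\preceq(s',t')$ of $Q$ the element
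\[
c_{ss'}\,v_{tt'}^{-1}\in H .
\]
This is a cocycle, because $c_{ss'}\in U_{s'}\subset U_{t'}$ commutes with every $v_{t't''}\in V_{t'}$. On the diagonal it equals $h_{s'}^{-1}h_s$, so the resulting map $Q\to\BB H$ is nullhomotopic there. The map $(s,t)\mapsto(s,s)$ is a deformation retraction of $Q'$ onto the diagonal. Hence $T\to\BB H$ extends to the mapping cone of $T'\subset T$. On the copy of $[p,q]$ in $T$ where all $t_k$ equal $q$, this map is $c$, which is nontrivial on $\pi_1$. So the mapping cone is not contractible.

(2) Take $P$ from Proposition~\ref{prop:orders}(2). All the $F_b$ are acyclic. Let $b=\langle p,q\rangle$ and $p\le m\le q$. The cocycle $c$ sends loops at $m$ in $[p,m]$ to $U_m$. On $[m,q]$ we have $c_{xy}=c_{my}v_{mxy}c_{mx}^{-1}$ and $c_{mm}=1$, so $c$ sends loops at $m$ in $[m,q]$ to $V_m$. Since $U_m$ and $V_m$ commute, $c$ kills $R_b$. Hence $R_b\ne\pi_1F_b$ for some $b$, and Theorem~\ref{thm:spaces} shows that $A\to B$ is not homotopical.
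\end{proof}

\appendix
\section{Construction of the labelled orders}\label{app}

We prove Proposition~\ref{prop:orders} by correcting one interval at a time. An \emph{extension} of a labelled double order is a labelled double order of the same type obtained by enlarging $P$, $H$ and the groups $U_x,V_x$, while keeping the orders and labels on the old points. We mark the enlarged objects by primes.

We use amalgamated products, HNN extensions and Britton's lemma \cite[Chapter~IV]{LS}. Every countable group embeds in a countable simple group \cite[\S IV.3]{LS} and in a countable acyclic group \cite{BDH}. Alternating these embeddings and taking the union, it embeds in a nontrivial countable group that is both simple and acyclic.

\begin{lemma}\label{lemma:centre}
Every labelled double order has an extension with the same set $P$ in which all the groups $U_x$ and $V_x$ are nontrivial and have trivial center.
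\end{lemma}

\begin{proof}
For each $x$ adjoin to $H$ two stable letters $\xi_x,\eta_x$ commuting with $V_x$. Let $U_x'$ be generated by $U_x$ and the $\xi_s,\eta_s$ with $s\le x$. It commutes with $V_x$. The retraction onto $H$ that kills the stable letters shows that $U'_x\cap H=U_x$, so $U_x'\cap V_x=1$. An element commuting with $\xi_x$ and $\eta_x$ preserves their axes in the Bass--Serre tree and hence fixes the unique common vertex. It thus lies in $H$, and then in $V_x$ by Britton's lemma. So $U'_x$ has trivial center. Now apply the symmetric construction to the groups $V_x$.
\end{proof}

\begin{lemma}\label{lemma:step}
Let $p<q$ in a labelled double order. There are an extension containing a point strictly between $p$ and $q$, nontrivial simple acyclic subgroups $G_1,G_2\subset H'$, and an equivalence
\[
[p,q]'\longrightarrow\BB(G_1\times G_2)
\]
whose first component agrees with $c$ on loops at $p$. In type \textup I, the second component agrees with $v^{-1}$ on loops at $p$, and $U_q\subset G_1\subset U_q'$ and $V_p\subset G_2\subset V_p'$.
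\end{lemma}

\begin{proof}
\emph{Step 1: preparation.} Replace $P$ by $P\times\{-1,0,1\}$ with the two lexicographic orders, identify $x$ with $(x,0)$, and pull back the labelling along the projection. Put $Y=[p,q]\setminus\{p,q\}$. Moving $p$ up to $(p,1)$ and $q$ down to $(q,-1)$ shows that $Y\to[p,q]$ is an equivalence. Next apply Lemma~\ref{lemma:centre}. The points of the resulting set $P$ will be called \emph{old}.

For $x\in[p,q]$ we fix the following notation.
\[
\begin{array}{c|cccccc}
&d_x&h_x&C&D&\Gamma_1&\Gamma_2\\\hline
\text{type I}&1&\text{as given}&1&1&U_q&V_p\\
\text{type II}&c_{px}&c_{xq}&U_p&V_q&U_q\cap V_p&U_q\cap V_p
\end{array}
\]
For $x\preceq y$ in $[p,q]$ put
\[
\alpha_{xy}=d_y^{-1}c_{xy}d_x\in\Gamma_1\cap U_y,\qquad
\beta_{xy}=h_x^{-1}h_yc_{xy}\in\Gamma_2\cap V_x .
\]
Then $\alpha$ is a cocycle, and so is $\beta^{-1}$ by \eqref{eq:commute}. Since $U_p\cap V_p=U_q\cap V_q=1$, the group $H$ contains the direct products $\Gamma_1\times CV_q$ and $\Gamma_2\times U_pD$. Embed $\Gamma_i$ in a nontrivial countable simple acyclic group $G_i$. Amalgamating $H$ with $G_1\times CV_q$ and $G_2\times U_pD$ along these products, we may assume that $G_1,G_2\subset H$ and
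\[
[G_1,CV_q]=1,\qquad[G_2,U_pD]=1 .
\]

\emph{Step 2: the new points.} Factor $(\alpha,\beta^{-1}):Y\to\BB(G_1\times G_2)$ as an inclusion of the order complex of $Y$ into a countable simplicial complex, followed by an equivalence. Let $N$ be the poset of simplices of this complex and $N_0\subset N$ the subposet of chains of $Y$. Define
\[
\pi n=\max n\ \text{ for }n\in N_0,\qquad\pi n=q\ \text{ for }n\notin N_0 .
\]
The map $\pi:N_0\to Y$ is an equivalence. The cocycle $(\alpha,\beta^{-1})$, pulled back to $N_0$, extends to a cocycle on $N$ that induces an equivalence $N\to\BB(G_1\times G_2)$. We denote the extension by the same letters.

Let $P'=P\sqcup N$. On $N$ both orders are inclusion of simplices. For $n\in N$ and old points $s,t$, the remaining relations are
\[
s\le n\iff s\le p,\qquad n\le t\iff\pi n\le t,\qquad n\preceq t\iff n\in N_0\text{ and }\pi n\preceq t .
\]
This is a double order, because $N_0$ is downward closed, $\pi$ is monotone and $p<\pi n$. The nerve of $[p,q]'$ is the union of the nerves of $N$ and of $N_0\sqcup[p,q]$ along that of $N_0$. The second poset deformation retracts onto $[p,q]$ by $\pi$, so the inclusion of $N_0$ into it is an equivalence. Hence $N\to[p,q]'$ is an equivalence. Setting $\alpha_{nt}=\alpha_{\pi n,t}$ and $\beta_{nt}=\beta_{\pi n,t}$, we obtain an equivalence
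\begin{equation}\label{eq:equivalence}
(\alpha,\beta^{-1}):[p,q]'\longrightarrow\BB(G_1\times G_2).
\end{equation}

\emph{Step 3: the new group.} For each $n\in N$ adjoin to $H$ a stable letter $k_n$ commuting with $CV_{\pi n}$. Fix $m\in N$, and for $n\preceq m$ put
\[
a_n=\alpha_{nm}k_n,\qquad b_n=h_{\pi n}d_{\pi n}k_n\beta_{nm}.
\]
Let $\Phi_m$ be the free group on symbols $e_n$ for $n\prec m$, and put $e_m=1$. Its rank is $2^{\dim m+1}-2$, which is never $1$. Let $\Pi_m=U_p\ast\Phi_m$ in type I and $\Pi_m=U_pD\times\Phi_m$ in type II. We claim that each of the assignments
\[
e_n\longmapsto a_m^{-1}a_n,\qquad e_n\longmapsto b_m^{-1}b_n
\]
extends the inclusion of $U_pD$ to an injective homomorphism on $\Pi_m$.

In type I, write an element of $\Pi_m\setminus U_p$ as $g_0(e_{i_1}^{-1}e_{j_1})g_1\cdots(e_{i_r}^{-1}e_{j_r})g_r$, with $g_\nu\in U_p$ and $r\ge1$ minimal. Then $i_\nu\ne j_\nu$, and $g_\nu\ne1$ whenever $j_\nu=i_{\nu+1}$. Since $\beta$ commutes with $U_p$, the only subwords of either image that could be reduced have the form $k_jg_\nu k_j^{-1}$ with $g_\nu\ne1$. But $U_p\cap V_{\pi j}=1$, so the image is nontrivial by Britton's lemma.

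In type II we have $h_{\pi n}d_{\pi n}=c_{pq}v_{p,\pi n,q}$ with $v_{p,\pi n,q}\in\Gamma_1$. Hence both $a_m^{-1}a_n$ and $b_m^{-1}b_n$ are products of elements commuting with $U_pV_q$, and both homomorphisms are defined. Killing $H$ sends these elements to the freely independent elements $k_m^{-1}k_n$, which gives injectivity. This proves the claim.

For each $m\notin N_0$ we may therefore adjoin a stable letter $l_m$ such that
\begin{equation}\label{eq:letter}
[l_m,U_pD]=1,\qquad l_m\,a_m^{-1}a_n\,l_m^{-1}=b_m^{-1}b_n\quad\text{for all }n\preceq m .
\end{equation}
Call the resulting group $H'$. For $m\in N_0$ put $l_m=1$. Then \eqref{eq:letter} still holds: the element $\beta_{nm}=\beta_{\pi n,\pi m}\in V_{\pi n}$ commutes with $d_{\pi n}k_n$, so
\[
b_n=h_{\pi m}c_{\pi n,\pi m}d_{\pi n}k_n=h_{\pi m}d_{\pi m}a_n .
\]

\emph{Step 4: the new labels.} For $n,m\in N$ and old points $s,t$ put
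\[
c_{nm}=k_m^{-1}\alpha_{nm}k_n,\qquad
c_{nt}=c_{\pi n,t}\,d_{\pi n}k_nl_n,\qquad
c_{sn}=c_{sp},\qquad
h_n=h_{\pi n}d_{\pi n}k_nl_n .
\]
Here $c$ is defined on the pairs related by $\preceq$ in type I and on those related by $\le$ in type II. In type II we have $h_n=c_{nq}$. The definition of $\alpha$ shows that $c$ is a cocycle on $(P',\preceq)$. For $n\preceq m$ in $N$ we have $c_{nm}=a_m^{-1}a_n$, $h_m=b_ml_m$ and $h_n=b_n\beta_{nm}^{-1}l_n$. So \eqref{eq:letter} gives
\begin{equation}\label{eq:key}
h_n^{-1}h_mc_{nm}=l_n^{-1}\beta_{nm}l_m .
\end{equation}

Define the elements $v$ as in Definition~\ref{defn:labelling}. Let $U_x'$ be generated by the groups $U_s$ for old $s\le x$ and the labels $c_{yz}$ with $z\le x$. Let $V_x'$ be generated by the groups $V_t$ for old $t\ge x$ and the elements $v$ whose first index is $\ge x$. We must check that $U_x'$ and $V_x'$ commute and intersect trivially.

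For old $x$ we have $U'_x=U_x$ if $x\le p$, and $V_x'=V_x$ otherwise. For $m\in N$ the group $U'_m$ is generated by $U_p$ and the $c_{nm}$, so by Step~3 it is $U_p\ast\Phi_m$ or $U_p\times\Phi_m$. In every case one of $U_x',V'_x$ has trivial center. It is therefore enough to show that they commute.

\emph{Step 5: commutation.} First, $U_t'$ commutes with $V_t$ for every old $t$. Indeed, each new label $c_{yz}$ with $z\le t$ is a product of elements of $U_t$, of letters $k_n^{\pm1}$ with $\pi n\le t$, and, only when $q\le t$, of elements of $G_1$ and (in type II) letters $l_n$. All of these commute with $V_t$.

It remains to show that each $v$ with first index $x$ commutes with $U_x'$. We have just seen this when all indices are old. Moreover, the element \eqref{eq:key} commutes with $U_p$, and by \eqref{eq:commute} it commutes with every $c_{n'n}$ for $n'\preceq n$. So it commutes with $U_n'$.

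In type I, the only remaining elements are $v_{nt}$ with $n\in N_0$. They satisfy $v_{nt}=k_n^{-1}v_{\pi n,t}k_n=v_{\pi n,t}\in V_{\pi n}$, and hence commute with $U'_{\pi n}\supset U_n'$.

In type II, let $\gamma_{xy}:U_x'\to U_y'$ be conjugation by $c_{xy}$. We must show that $\gamma_{yz}\gamma_{xy}=\gamma_{xz}$ for each triple $x\le y\le z$ containing a new point.
\begin{itemize}
\item[-] Suppose that $x$ is old, so that $x\le p$. We have $\gamma_{sn}=\gamma_{sp}$, and on $U_p$ we have $\gamma_{nm}=\mathrm{id}$ and $\gamma_{nt}=\gamma_{\pi n,t}\gamma_{p,\pi n}=\gamma_{pt}$. Replacing every new point by $p$ thus reduces the identity to an old triple.
\item[-] For three new points the identity holds because $c$ is a cocycle on $N$.
\item[-] For $(n,t,t')$ with $t,t'$ old, it follows from $c_{nt}=c_{\pi n,t}c_{n,\pi n}$ and the old triple $(\pi n,t,t')$.
\item[-] For $(n,m,t)$ with only $t$ old, the previous case reduces us to $t=\pi m$. If $m\in N_0$, then $n\preceq m\preceq t$ and $v_{nmt}=1$. Otherwise $t=q$, and $v_{nmq}$ is the element \eqref{eq:key}.
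\end{itemize}
Thus we have constructed an extension.

Finally, on $[p,q]'$ we have $c_{xy}=d_y\alpha_{xy}d_x^{-1}$ if we put $d_n=k_n^{-1}$. In type I we also have $v_{xy}=l_x^{-1}\beta_{xy}l_y$ if we put $l_x=1$ for old $x$. Since $d_p=l_p=1$, the equivalence \eqref{eq:equivalence} has the asserted form on loops at $p$. In particular, in type I we get $G_1\subset U'_q$ and $G_2\subset V_p'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orders}]
Start from $P=\{0<1\}$, with $\preceq$ the equality relation and $H$ trivial. Apply Lemma~\ref{lemma:step} countably many times, in such a way that each pair $p<q$ appearing at some stage is treated infinitely often. The union is a labelled double order in which $\le$ is dense. For $p<q$, the interval $[p,q]$ is an increasing union of acyclic spaces $\BB(G_1\times G_2)$. So it is acyclic, and $c$ is nontrivial on its fundamental group. This proves (2).

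In type I, the groups $U_q$ and $V_p$ are the increasing unions of the successive groups $G_1$ and $G_2$ attached to the pair $p<q$. They are therefore nontrivial, simple and acyclic, and $(c,v^{-1}):[p,q]\to\BB(U_q\times V_p)$ is a map of connected aspherical spaces that is bijective on $\pi_1$. This proves (1).
\end{proof}

\end{document}
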